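# A short proof of Wong's theorem on Dynkin elements and special unipotent representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong proved, by orbit-by-orbit computation, that for a Richardson orbit of a complex exceptional group, every Dynkin element in the dual special piece is the largest weight in the $K$-type formula of a special unipotent representation. We give a short proof that works for all special orbits in all types. Homological duality shows that these largest weights are the Langlands parameters of the special unipotent representations, up to sign and permutation. An $\mathfrak{sl}_2$ argument then produces the required parameters.

## 1. The theorem

Let $G$ be a complex simple group of adjoint type. Fix a maximal compact subgroup $K$, a maximal torus $H$ and a Borel subgroup containing $H$. Let $W$ be the Weyl group, $\Lambda$ the character lattice of $H$, and $\Lambda^+$ the set of dominant weights. Write $\{\gamma\}$ for the dominant $W$-conjugate of $\gamma$. The Langlands dual Lie algebra $\check{\mathfrak g}$ has Cartan subalgebra $\mathfrak h^*$.

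For a nilpotent orbit $\mathcal Q\subset\check{\mathfrak g}$, let $h_{\mathcal Q}\in\Lambda^+$ be its Dynkin element, that is, the dominant neutral element of an associated $\mathfrak{sl}_2$-triple. Let $d(\mathcal Q)\subset\mathfrak g$ be the Lusztig–Spaltenstein dual orbit. The fibres of $d$ are the special pieces of $\check{\mathfrak g}$ [Sp, Ch. III].

Let $\Pi(\mathcal Q)$ be the set of irreducible Harish-Chandra modules of $G$ with infinitesimal character $(h_{\mathcal Q}/2,h_{\mathcal Q}/2)$ and associated variety contained in $\overline{d(\mathcal Q)}$. These are the *special unipotent representations* of Barbasch and Vogan [BV]. We allow $\mathcal Q$ to be non-special.

Identify locally finite representations of $K$ with algebraic representations of $G$. Suppose a representation $X$ has a finite expansion
$$X|_K=\sum_{\gamma\in\Lambda^+}b_\gamma\operatorname{Ind}_H^G(\gamma).$$
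Such an expansion is unique. If $\{\gamma:b_\gamma\ne0\}$ has a largest element in the dominance order, we call it $\operatorname{top}(X)$. It is then also the unique longest element of that set.

For special $\mathcal Q$ and $\mathbb O=d(\mathcal Q)$, Wong labels the members of $\Pi(\mathcal Q)$ as $X_{\mathbb O,\pi}$, where $\pi$ runs over the irreducible representations of Lusztig's quotient $\overline A(\mathbb O)$. He sets
$$\Psi(\mathbb O,\pi)=\operatorname{top}(X_{\mathbb O,\pi}).$$
We will not need the labelling.

For $e\in\mathbb O$ and a representation $\psi$ of $A(\mathbb O)=G_e/G_e^\circ$, put $R(\mathbb O,\psi)=\operatorname{Ind}_{G_e}^G\psi$. For irreducible $\psi$, the Lusztig–Vogan map is given by
$$\Phi(\mathbb O,\psi)=\operatorname{top}R(\mathbb O,\psi).$$

**Theorem.** *Let $\mathcal Q\subset\check{\mathfrak g}$ be a special orbit, let $\mathbb O=d(\mathcal Q)$, and let $\mathcal P$ be any orbit in the special piece of $\mathcal Q$.*

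*(a) Some $X\in\Pi(\mathcal Q)$ has $\operatorname{top}(X)=h_{\mathcal P}$. That is, $\Psi(\mathbb O,\pi)=h_{\mathcal P}$ for some $\pi$.*

*(b) Some irreducible representation $\psi$ of $A(\mathbb O)$ has $\Phi(\mathbb O,\psi)=h_{\mathcal P}$.*

### Previous results

Statement (b) is the conjecture of Achar and Sommers [AS], in the form stated in [W2, Conjecture 2.9]. The conjecture in [AS] also names a particular cover of $\mathbb O$. That refinement is not part of Wong's theorem and is not considered here.

Achar and Sommers treated type $A$, and Wong treated the other classical types in [W1]. The main theorem of [W2], Theorem 2.10, is the theorem above for $G$ exceptional and $\mathbb O$ Richardson. I know of no other proof of that result.

Wong's proof chooses a parabolic subgroup with birational moment map for each of 86 orbits. For each one it computes the conjugates of $h_{\mathcal Q}/2$ that are dominant and regular for the Levi factor. It then shows that the resulting induced representations are irreducible, computes their largest weights, and compares these with weighted Dynkin diagrams. Four further orbits are treated separately, using left cells, truncated induction and the classical case. Finally, (b) is deduced from the quantization theorem of [LMM] and [MM].

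### What is new

The proof of (a) below has three steps.

1. We give a uniform formula for $\operatorname{top}$ on $\Pi(\mathcal Q)$ (Proposition 2).
2. We show uniformly that $h_{\mathcal P}$ is a value of $\operatorname{top}$ whenever $d(\mathcal P)=d(\mathcal Q)$ and $\mathcal P$ meets the $2$-eigenspace of $\operatorname{ad}h_{\mathcal Q}$ (Proposition 3).
3. We check that every orbit in the special piece meets this eigenspace (Lemma 4).

Steps 1 and 2 are the new argument. They need no birationality, no irreducibility of induced representations, no explicit character formula and no computation of weights. Step 3 is trivial for $\mathcal P=\mathcal Q$. For non-special $\mathcal P$ it is a short check by hand from the classification of nilpotent orbits.

Part (b) follows from Step 1 alone, together with the same quantization theorem that Wong uses and the injectivity of the Lusztig–Vogan map. The Richardson hypothesis is never used. To my knowledge, the theorem was not previously known for all non-Richardson special orbits in exceptional types.

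## 2. Standard facts

The following facts hold for any connected complex reductive group. Put $U=U(\mathfrak g)$. Let $M(\mu)$ be the Verma module of highest weight $\mu-\rho$, and $L(\mu)$ its simple quotient. We write $\operatorname{Dim}$ for Gelfand–Kirillov dimension and $[\,\cdot\,]$ for a class in a Grothendieck group.

**(F1) Principal series** [BV, §1]. For $\mu-\lambda\in\Lambda$, the principal series $X(\mu,\lambda)$ restricts to $K$ as $\operatorname{Ind}_H^G(\mu-\lambda)$. It has a unique composition factor $J(\mu,\lambda)$ containing the $K$-type of extremal weight $\mu-\lambda$. Both $[X(\mu,\lambda)]$ and $J(\mu,\lambda)$ are independent of the Borel subgroup containing $H$. The modules $J(\mu,\lambda)$, with $(\mu,\lambda)$ taken modulo the diagonal action of $W$, list the irreducible Harish-Chandra modules without repetition.

**(F2) Passage from highest weight modules** [BG, §§5–6], [Ja, Kap. 6–7]. Let $\lambda$ be real and dominant. Let $F(N)$ be the bimodule of $\operatorname{ad}\mathfrak g$-finite linear maps $M(\lambda)\to N$. The functor $F$ is exact on category $\mathcal O$. For $\mu\in\lambda+\Lambda$,
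$$[FM(\mu)]=[X(\mu,\lambda)].$$
If $\mu$ is minimal in its orbit under the stabilizer $W_\lambda$, then $FL(\mu)=J(\mu,\lambda)$, with left annihilator $\operatorname{Ann}L(\mu)$. Otherwise $FL(\mu)=0$.

**(F3) Associated varieties** [BV, Appendix], [Ja, Kap. 5, 10, 17]. Let $\lambda=h_{\mathcal Q}/2$. The unique maximal ideal of $U$ with infinitesimal character $\lambda$ is $\operatorname{Ann}L(\lambda)$, and its associated variety is $\overline{d(\mathcal Q)}$. For $\mu\in W\lambda$,
$$\operatorname{Dim}L(\mu)\ \ge\ \delta:=\tfrac12\dim d(\mathcal Q),$$
with equality exactly when $\operatorname{Ann}L(\mu)$ is maximal. The associated variety of an irreducible bimodule is that of its left annihilator.

Thus a nonzero $FL(\mu)$ belongs to $\Pi(\mathcal Q)$ exactly when $\operatorname{Dim}L(\mu)=\delta$. In particular, the spherical module $J(\lambda,\lambda)$ belongs to $\Pi(\mathcal Q)$.

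**(F4) Induction** [BV, especially Proposition A2]. Let $M$ be a Levi subgroup of $G$. Parabolic induction takes a module with associated variety $\overline{\mathbb O_M}$ to one with associated variety $\overline{\operatorname{Ind}_M^G\mathbb O_M}$. If an orbit $\mathcal P\subset\check{\mathfrak g}$ contains the nilpotent orbit $\mathcal P_M\subset\check{\mathfrak m}$, then
$$d(\mathcal P)=\operatorname{Ind}_M^G d_M(\mathcal P_M).$$

**(F5) Homological duality** [Bj, Ch. 2], [HTT, Appendix D]. Let $n=\dim\mathfrak g$. For a finitely generated $U$-module $N$, put $E^j(N)=\operatorname{Ext}^j_U(N,U)$, made into a left module by $x\mapsto-x$ on $\mathfrak g$. Then
$$E^j(N)=0\quad\text{for } j<n-\operatorname{Dim}N,\qquad \operatorname{Dim}E^j(N)\le n-j\quad\text{for all }j.$$
Applying $R\operatorname{Hom}_U(-,U)$ twice returns $N$.

## 3. The largest weight is a Langlands parameter

Fix any nilpotent orbit $\mathcal Q\subset\check{\mathfrak g}$, and put
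$$h=h_{\mathcal Q},\qquad\lambda=h/2,\qquad\Xi=W\lambda\cap(\lambda+\Lambda).$$
By $\mathfrak{sl}_2$-theory, $-\lambda\in W\lambda$ and $2\lambda\in\Lambda$. Hence $\Xi=-\Xi$.

**Lemma 1.** *There is an involution $L\mapsto L^\sharp$ on the set of modules $L(\mu)$ with $\mu\in\Xi$ and $\operatorname{Dim}L(\mu)=\delta$, such that*
$$[L]=\sum_\nu a_\nu[M(\nu)]\quad\Longrightarrow\quad[L^\sharp]=\pm\sum_\nu a_\nu[M(-\nu)].$$

This is a counterpart of the known fact that the longest element of $W$ acts on a cell module by a signed permutation [Ma]. The computation for Verma modules in the proof is classical.

*Proof.* Let $b=\dim\mathfrak b$. The module $M(\nu)$ has the Koszul resolution $U\otimes\bigwedge^\bullet\mathfrak b\otimes\mathbb C_{\nu-\rho}$. The $U$-dual of this complex is, up to a shift by $b$, the Koszul resolution of the module induced from
$$\mathbb C_{\nu-\rho}^*\otimes\textstyle\bigwedge^b\mathfrak b^*=\mathbb C_{-\nu-\rho}.$$
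Therefore
$$E^b(M(\nu))=M(-\nu),\qquad E^j(M(\nu))=0\quad(j\ne b).\tag{1}$$

Let $\mathcal C$ be the category of finite length $U$-modules whose composition factors are among the $L(\nu)$, $\nu\in\Xi$. Each $E^j$ preserves $\mathcal C$. This follows from (1), the long exact sequence and induction on $\nu$, since the kernel of $M(\nu)\to L(\nu)$ involves only smaller highest weights.

Suppose $N\in\mathcal C$ has $\operatorname{Dim}N=\delta$. By (F5), $E^j(N)=0$ for $j<n-\delta$. For $j>n-\delta$, the module $E^j(N)\in\mathcal C$ has dimension less than $\delta$, so it vanishes by (F3).

Thus $E^{n-\delta}$ is an exact contravariant functor on the subcategory of $\mathcal C$ defined by $\operatorname{Dim}\le\delta$, and its square is isomorphic to the identity. It therefore permutes the simple objects. Put $L^\sharp=E^{n-\delta}(L)$. The formula follows from (1) and the additivity of $\sum_j(-1)^j[E^j(-)]$. ∎

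**Proposition 2.** *There is an involution $X\mapsto X^\sharp$ on $\Pi(\mathcal Q)$ such that*
$$\operatorname{top}\bigl(J(\mu,\lambda)^\sharp\bigr)=\{-(\lambda+\mu)\}.$$

*Proof.* Let $J(\mu,\lambda)\in\Pi(\mathcal Q)$. We may take $\mu$ minimal in $W_\lambda\mu$, since this changes neither the module nor $\{-(\lambda+\mu)\}$. Then $J(\mu,\lambda)=FL(\mu)$ and $\operatorname{Dim}L(\mu)=\delta$.

Write $[L(\mu)]=\sum_\nu a_\nu[M(\nu)]$, where $a_\mu=1$, and put $X^\sharp=F(L(\mu)^\sharp)$. Lemma 1, (F1) and (F2) give
$$X^\sharp|_K=\pm\sum_\nu a_\nu\operatorname{Ind}_H^G\bigl(-(\lambda+\nu)\bigr).\tag{2}$$

By the Bernstein–Gelfand–Gelfand theorem on composition factors of Verma modules [Hu, §5.1], each $\nu$ with $a_\nu\neq0$ is reached from $\mu$ by a chain of steps
$$\kappa\longmapsto s_\alpha\kappa,\qquad\alpha>0,\quad\langle\kappa,\alpha^\vee\rangle>0.$$
Since $\lambda$ is dominant, at each step we have $0<\langle\kappa,\alpha^\vee\rangle\le\langle\lambda+\kappa,\alpha^\vee\rangle$. So the point
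$$\lambda+s_\alpha\kappa=(\lambda+\kappa)-\langle\kappa,\alpha^\vee\rangle\alpha$$
lies on the segment from $\lambda+\kappa$ to $s_\alpha(\lambda+\kappa)$. It is an interior point if $\langle\lambda,\alpha^\vee\rangle>0$. This inequality holds at the first step, by the minimality of $\mu$.

Consequently, for every $\nu\ne\mu$ with $a_\nu\ne0$, the weight $\lambda+\nu$ lies in the convex hull of $W(\lambda+\mu)$ and is strictly shorter than $\lambda+\mu$. The term $\nu=\mu$ in (2) therefore cannot cancel, and it gives the largest weight.

In particular $X^\sharp\ne0$, so $X^\sharp\in\Pi(\mathcal Q)$ by (F2) and (F3). The map is an involution because $L\mapsto L^\sharp$ is one. ∎

Taking $\mu=\lambda$, we obtain for every nilpotent orbit $\mathcal Q$
$$\operatorname{top}\bigl(J(\lambda,\lambda)^\sharp\bigr)=h_{\mathcal Q}.\tag{3}$$
This already proves (a) when $\mathcal P=\mathcal Q$.

## 4. Producing the other Dynkin elements

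For nilpotent orbits of a reductive Lie algebra, write $\mathcal Q\to\mathcal P$ if some $e'\in\mathcal P$ satisfies $[h_{\mathcal Q},e']=2e'$.

**Proposition 3.** *If $\mathcal Q\to\mathcal P$ and $d(\mathcal P)=d(\mathcal Q)$, then some $X\in\Pi(\mathcal Q)$ has $\operatorname{top}(X)=h_{\mathcal P}$.*

*Proof.* By the graded Jacobson–Morozov theorem, $e'$ lies in an $\mathfrak{sl}_2$-triple $(e',h',f')$ with $[h,h']=0$ and $[h,f']=-2f'$. After conjugating by the centralizer of $h$, we may assume $h'\in\mathfrak h^*$. Then $z=h'-h$ lies in $\Lambda$ and commutes with the triple. We have $\lambda=(h'-z)/2$. Put
$$\mu=(h'+z)/2,\qquad\text{so that}\qquad\mu-\lambda=z,\quad\lambda+\mu=h'.$$

The Weyl element of the triple negates $h'$ and fixes $z$, so it carries $\mu$ to $-\lambda$. Conjugate elements of a Cartan subalgebra are $W$-conjugate. Hence $\mu\in\Xi$.

We claim that $J(\mu,\lambda)\in\Pi(\mathcal Q)$. Let $\check{\mathfrak m}$ be the centralizer of $z$, let $M\subset G$ be the dual Levi subgroup, and let $\mathcal P_M$ be the orbit of $e'$ in $\check{\mathfrak m}$. By (F3), the spherical $M$-module $Y=J_M(h'/2,h'/2)$ has associated variety $\overline{d_M(\mathcal P_M)}$.

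The weight $z$ extends to an algebraic character $e^z$ of $M$. The unitary character $\chi=e^z/|e^z|$ has parameter $(z/2,-z/2)$, so $Y\otimes\chi=J_M(\mu,\lambda)$. Let $I$ be the module obtained from $Y\otimes\chi$ by normalized parabolic induction. By induction in stages, the composition factors of $I$ are among those of $X(\mu,\lambda)$.

In the $K$-type of extremal weight $z$, the $z$-weight line is stable under $K\cap M$, which acts on it by $\chi$. Since $Y$ is spherical, Frobenius reciprocity shows that this $K$-type occurs in $I$. Hence $J(\mu,\lambda)$ is a composition factor of $I$. By (F4), its associated variety is contained in
$$\overline{\operatorname{Ind}_M^Gd_M(\mathcal P_M)}=\overline{d(\mathcal P)}=\overline{d(\mathcal Q)}.$$

This proves the claim. Proposition 2 now gives $\operatorname{top}(J(\mu,\lambda)^\sharp)=\{-h'\}=h_{\mathcal P}$. ∎

## 5. Special pieces

**Lemma 4.** *If $\mathcal Q$ is special and $\mathcal P$ lies in its special piece, then $\mathcal Q\to\mathcal P$.*

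I do not claim this lemma as new. Closely related descriptions of special pieces appear in [FJLS] and [JLSY, §1.3], and for even gradings in [CO, §8]. Here is a direct proof.

*Proof.* The relation $\to$ is reflexive, and relations can be added over direct sums of Lie algebras. A relation in a semisimple subalgebra gives one between the corresponding orbits of the ambient algebra. We use two elementary instances.

* **(R1)** Always $\mathcal Q\to0$. In $\mathfrak{sl}_{k+1}$ we have $A_k\to A_{k-1}$: omit the first simple root vector from the regular nilpotent element.

* **(R2)** We have $[a+1,a-1]\to[a,a]$ in $\mathfrak{so}_{2a}$ for $a$ even, and in $\mathfrak{sp}_{2a}$ for $a$ odd. Indeed, let $V_a$ be the $a$-dimensional irreducible $\mathfrak{sl}_2$-module. On $V_a\otimes V_2$, the diagonal $\mathfrak{sl}_2$ has Jordan type $[a+1,a-1]$, while $e\otimes1$ has degree $2$ and type $[a,a]$. In the orthogonal case both very even orbits $[a,a]$ are reached, by conjugating with $O_{2a}$.

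**Classical types.** In type $A$ every orbit is special. In types $B$, $C$ and $D$, the partition of $\mathcal P$ is obtained from that of $\mathcal Q$ by replacing some disjoint pairs of parts $(a+1,a-1)$ by $(a,a)$, with $a$ of the parity in (R2). See [CM, §6.3] or [JLSY, §1.3.1]. So (R2) suffices.

**Exceptional types.** The algebras $G_2,F_4,E_6,E_7,E_8$ have $2,5,4,10,24$ non-special orbits respectively. Their special pieces can be read from [Sp] or [Ca, §13.4]. We use Bala–Carter labels and divide these orbits into three groups.

*(i) Apply (R2) in a classical Levi subalgebra.*

| Type | Levi | Partitions | $\mathcal Q\to\mathcal P$ |
|---|---|---|---|
| $F_4$ | $B_2$ | $[3,1,1]\to[2,2,1]$ | $\tilde A_1\to A_1$ |
| $E_{6,7,8}$ | $D_4$ | $[3,3,1,1]\to[3,2,2,1]$ | $A_2\to3A_1$ |
| $E_{6,7,8}$ | $D_5$ | $[5,3,1,1]\to[5,2,2,1]$ | $D_4(a_1)\to A_3+A_1$ |
| $E_{7,8}$ | $D_6$ | $[7,3,1,1]\to[7,2,2,1]$ | $D_5(a_1)\to D_4+A_1$ |
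| $E_8$ | $D_7$ | $[9,3,1,1]\to[9,2,2,1]$ | $D_6(a_1)\to D_5+A_1$ |
| $E_8$ | $D_7$ | $[5,5,3,1]\to[5,4,4,1]$ | $A_4+2A_1\to2A_3$ |

In the second and third rows, we may also add a factor $A_1$ (in $E_7$ or $E_8$) or $A_2$ (in $E_8$) to the Levi subalgebra and to both orbits.

*(ii) Omit the affine node.* Deleting a suitable node from the extended Dynkin diagram leaves a subalgebra $A_k+\mathfrak y$ in which the affine node is an end node of $A_k$. For a distinguished orbit $Y$ of $\mathfrak y$, (R1) gives
$$A_k+Y\to A_{k-1}+Y.$$
The right side is a Bala–Carter label, because omitting the affine node leaves a Levi subalgebra.

The left side is identified by its Dynkin index. This is the squared length of the neutral element, normalized to be $1$ for a long root $\mathfrak{sl}_2$, and it is additive over the factors. Each total index below belongs to exactly one orbit of the indicated algebra [Dy, Tables 16–20]. The same identifications are tabulated in [So]. The factor $A_k$ is written first.

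| $\mathcal Q$ | Representatives $A_k+Y$ | Index | Orbits $\mathcal P$ reached |
|---|---|---|---|
| $G_2(a_1)$ | $A_1+\tilde A_1$; $A_2$ | $1+3=4$ | $\tilde A_1$; $A_1$ |
| $F_4(a_3)$ | $A_1+C_3(a_1)$; $A_2+\tilde A_2$; $A_3+\tilde A_1$ | $1+11=4+8=10+2$ | $C_3(a_1)$; $\tilde A_2+A_1$; $A_2+\tilde A_1$ |
| $D_4(a_1)$ in $E_6$ | $A_2+2A_2$ | $4+8$ | $2A_2+A_1$ |
| $E_6(a_3)$ | $A_1+A_5$ | $1+35$ | $A_5$ |
| $E_7(a_5)$ | $A_1+D_6(a_2)$; $A_2+A_5$ | $1+38=4+35$ | $D_6(a_2)$; $A_5+A_1$ |
| $E_7(a_3)$ | $A_1+D_6$ | $1+110$ | $D_6$ |
| $E_8(a_7)$ | $A_1+E_7(a_5)$; $A_2+E_6(a_3)$ | $1+39=4+36$ | $E_7(a_5)$; $E_6(a_3)+A_1$ |
| $E_8(a_7)$ | $A_3+D_5(a_1)$; $A_4+A_4$ | $10+30=20+20$ | $D_5(a_1)+A_2$; $A_4+A_3$ |
| $E_8(b_5)$ | $A_1+E_7(a_2)$; $A_2+E_6$ | $1+159=4+156$ | $E_7(a_2)$; $E_6+A_1$ |
| $E_8(a_3)$ | $A_1+E_7$ | $1+399$ | $E_7$ |

We also use the two $E_6$ rows in $E_7$ and $E_8$, and the row $E_7(a_3)$ in $E_8$. In the Levi subalgebra $E_6+A_1\subset E_8$, the third row gives $D_4(a_1)+A_1\to2A_2+2A_1$.

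In $E_7$, the orbits $3A_1$, $A_3+A_1$ and $A_5$ obtained in (i) and (ii) meet $E_6$. They are therefore the singly primed ones, which are the non-special ones.

*(iii) Five remaining orbits.*

* In $C_3$, (R1) gives $C_3(a_1)=[4,2]\to[4,1,1]=B_2$. Adding $A_1\to0$ gives $F_4(a_3)\to B_2$.
* Adding $A_1\to0$ to the row $E_7(a_5)$ gives $E_8(a_7)\to D_6(a_2)$ and $E_8(a_7)\to A_5+A_1$.
* In $D_8\subset E_8$, the partition $[13,3]$ has index $184$, which identifies it as $E_8(a_5)$. By (R1), $[13,3]\to[13,1,1,1]=D_7$.
* Likewise $[9,7]$ has index $88$, which identifies it as $E_8(b_6)$. By (R2) it reaches both orbits $[8,8]$. One of these is regular in a Levi subalgebra $A_7$ of $E_8$, so $E_8(b_6)\to A_7$.

In each case $\mathcal Q$ is the special orbit of the piece containing $\mathcal P$. Groups (i), (ii) and (iii) account for $0+2+0$ orbits in $G_2$, $1+3+1$ in $F_4$, $2+2+0$ in $E_6$, $5+5+0$ in $E_7$, and $9+11+4$ in $E_8$. These are all the non-special orbits. ∎

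**Proof of (a).** The map $d$ is constant on the special piece. Apply Lemma 4 and Proposition 3. ∎

## 6. The Achar–Sommers statement

Two known results connect $\Psi$ with $\Phi$.

**Quantization** ([LMM, §6.7], together with [MM]). For any nilpotent orbit $\mathcal P\subset\check{\mathfrak g}$ and any $X\in\Pi(\mathcal P)$, there is a finite-dimensional representation $\tau$ of $A(d(\mathcal P))$ with
$$X|_K\cong R(d(\mathcal P),\tau).$$
This is the theorem that [W2] invokes at the same point. We do not need $\tau$ to be irreducible.

**Injectivity of the Lusztig–Vogan map** [Be]. For irreducible representations $\psi$ of $A(\mathbb O)$, the weights $\Phi(\mathbb O,\psi)$ exist and are pairwise distinct.

In [Be], the bijection assigns a largest weight to each simple perverse coherent sheaf on the nilpotent cone. This agrees with the definition of $\Phi$ in §1. Indeed, $R(\mathbb O,\psi)$ is a direct summand of $\mathbb C[G/G_e^\circ]$, which is Cohen–Macaulay [Br, §6]. At a boundary orbit of codimension $c$, its stalk lies in degree $0<c/2$ and its local cohomology in degree $c>c/2$. So, up to shift, it is the simple perverse coherent sheaf attached to $(\mathbb O,\psi)$.

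**Proof of (b).** Apply (3) to $\mathcal P$ itself. This gives $X\in\Pi(\mathcal P)$ with $\operatorname{top}(X)=h_{\mathcal P}$. Since $d(\mathcal P)=\mathbb O$, we can write
$$X|_K=\sum_\psi n_\psi R(\mathbb O,\psi),$$
with distinct irreducible $\psi$ and $n_\psi>0$.

Choose $\psi$ in this sum with $\Phi(\mathbb O,\psi)$ of greatest length. By injectivity, this weight occurs in the expansion of no other summand. It therefore occurs in the expansion of $X$, and no longer weight does. Hence $\Phi(\mathbb O,\psi)=\operatorname{top}(X)=h_{\mathcal P}$. ∎

Richardson orbits are special, so this proves [W2, Theorem 2.10] in full.
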